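\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\DeclareMathOperator{\id}{id}

\title{The octahedral axiom as a lifting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\'iaz Cabrera and Muro have shown that a pretriangulated category with split idempotents is triangulated exactly when a secondary operation, the naturality defect product of Heller's isomorphism, vanishes on its acyclic complexes. We give a short proof. The product of two morphisms is the set of composites of their lifts to a square-zero extension of the homotopy category of acyclic complexes, and this extension is the homotopy category of distinguished triangles. The theorem then follows from Neeman's mapping cone criterion by a diagram chase. The hypothesis on idempotents turns out to be unnecessary.
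\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The notion of triangulated category goes back to Puppe \cite{Pup62} and Verdier \cite{Ver96}. To the axioms (TR1)--(TR3), which they share, Verdier adds the octahedral axiom (TR4). A category which is only required to satisfy the first three is called \emph{pretriangulated}. It was found in 2026 that such a category can fail (TR4); see \cite{CIL26,HL26}.

Let $\sT$ be a pretriangulated category with suspension $\Sigma$, and let $\sK$ be the homotopy category of acyclic complexes over $\sT$. When idempotents split, Heller \cite[Thm.~16.4]{Hel68} showed that the distinguished triangles are encoded in a natural isomorphism $\delta\colon\Sigma\Rightarrow[3]$ of endofunctors of $\sK$; see also \cite{Kun07}. Amiot \cite{Ami07} and Muro \cite{Mur20} found sufficient conditions for (TR4) in this setting. He and Le \cite{HL26} attached an obstruction to each commutative square, and deduced a criterion which compares $\delta$ with the isomorphism of a second structure already known to be triangulated.

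D\'iaz Cabrera and Muro \cite{DM26} obtained a criterion involving $\delta$ alone. To morphisms $f,g$ of $\sK$ with $gf=0$ they assign a coset $\langle g,f\rangle_\delta$, the \emph{naturality defect product}, and they prove the following theorem for categories with split idempotents.

\begin{theorem}[{see Theorem \ref{main}}]
A pretriangulated category is triangulated if and only if $\langle g,f\rangle_\delta$ vanishes whenever $gf=0$ in $\sK$.
\end{theorem}

We give a simpler proof, which covers all four equivalent conditions of \cite[Thm.~4.11]{DM26} and needs no assumption on idempotents.

The original proof checks by cochain calculations that the product is well defined and compatible with composition. It then brings $\delta$ into triangular form on a mapping cone, and conjugates this matrix to a diagonal one so that Heller's classification applies. We replace these steps by two observations.
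\begin{itemize}
\item Up to sign, $\langle g,f\rangle_\delta$ is the set of composites of lifts of $f$ and $g$ to a square-zero extension $\sL$ of $\sK$.
\item Between distinguished triangles, morphisms of $\sL$ are just morphisms of triangles up to homotopy.
\end{itemize}
The first makes the formal properties of the product evident. The second removes $\delta$ from the problem: the product vanishes exactly when the relation $gf=0$ lifts to the homotopy category of triangles. A diagram chase identifies this lifting property with Neeman's form of (TR4). Neeman's theorem, which \cite{DM26} uses too, is the only non-elementary result on which the proof relies.

Section \ref{sec:operation} contains the first observation and Section \ref{sec:heller} the second. The theorem is proved in Section \ref{sec:octahedral}, and Section \ref{sec:n} lists the changes needed for $n$-angulated categories.

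\subsection*{Attribution}

The operation and the theorem are due to D\'iaz Cabrera and Muro. The easy implications in Section \ref{sec:octahedral} follow their plan, and the recursion in Proposition \ref{periodic} occurs in their proof of \cite[Prop.~4.9]{DM26}. The dg category $\sE$ below is a variant of the dg category of closed morphisms in \cite[\S2.9]{Dri04}. Square-zero extensions were applied to triangulated categories in \cite{BM05,Pir07}. The use of homotopies and cones of morphisms of triangles comes from \cite{Nee91}, and periodic homotopies are compared with arbitrary ones in the proof of \cite[Prop.~4.2]{CIL26}.

\section{The operation as a composition}\label{sec:operation}

\subsection{Definition}

Let $F,G\colon\sA\to\sB$ be dg functors and $\delta\colon H^*(F)\Rightarrow H^*(G)$ a graded natural transformation of degree $0$. We write $\partial$ for the differential of any complex of morphisms. A \emph{marked object} is an object $X$ of $\sA$ together with a cocycle $\tilde\delta_X$ representing $\delta_X$. For marked objects $X$ and $Y$, put
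$$D\colon\sA(X,Y)\longrightarrow\sB(FX,GY),\qquad D(\alpha)=\tilde\delta_YF(\alpha)-G(\alpha)\tilde\delta_X.$$
This is a map of complexes, and the naturality of $\delta$ says that $H^*(D)=0$. Clearly
\begin{equation}\label{derivation}
D(\beta\alpha)=D(\beta)F(\alpha)+G(\beta)D(\alpha).
\end{equation}
The theorem only involves the following degree $0$ case of \cite[Def.~2.2]{DM26}.

\begin{definition}\label{product}
Let $f=[\alpha]\colon A\to B$ and $g=[\beta]\colon B\to C$ be morphisms of $H^0(\sA)$ with $gf=0$. Mark the three objects, and choose $s,x,y$ of degree $-1$ with
$$\partial s=\beta\alpha,\qquad \partial x=D(\alpha),\qquad \partial y=D(\beta).$$
The \emph{naturality defect product} $\langle g,f\rangle_\delta\subseteq H^{-1}\sB(FA,GC)$ is the coset of the class of
$$m=D(s)-yF(\alpha)-G(\beta)x$$
modulo $G(g)\circ H^{-1}\sB(FA,GB)+H^{-1}\sB(FB,GC)\circ F(f)$. It \emph{vanishes} if it contains $0$.
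\end{definition}

We will see in a moment that $m$ is a cocycle and that the choices are immaterial.

\subsection{Lifts}

Let $\sE$ be the dg category whose objects are the marked objects and whose complexes of morphisms are the homotopy fibers of the maps $D$:
\begin{align*}
\sE^n(X,Y)&=\sA^n(X,Y)\oplus\sB^{n-1}(FX,GY),\\
\partial(\alpha,x)&=(\partial\alpha,\;D(\alpha)-\partial x),\\
(\beta,y)(\alpha,x)&=(\beta\alpha,\;yF(\alpha)+(-1)^{|\beta|}G(\beta)x).
\end{align*}
Composition is associative, with identities $(\id,0)$. The Leibniz rule holds because, by \eqref{derivation}, both of its sides have second component
$$(D(\beta)-\partial y)F(\alpha)+G(\beta)(D(\alpha)-\partial x)+(-1)^{|\beta|}\bigl(yF(\partial\alpha)-G(\partial\beta)x\bigr).$$
Put $\sL=H^0(\sE)$, and let $\pi\colon\sL\to H^0(\sA)$ be the functor $[(\alpha,x)]\mapsto[\alpha]$. Since $H^*(D)=0$, the long exact sequence of the homotopy fiber gives a short exact sequence
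\begin{equation}\label{extension}
0\longrightarrow H^{-1}\sB(FX,GY)\overset{j}{\longrightarrow}\sL(X,Y)\overset{\pi}{\longrightarrow}H^0\sA(X,Y)\longrightarrow0,
\end{equation}
where $j[u]=[(0,u)]$. A preimage of a morphism under $\pi$ is called a \emph{lift} of it.

\begin{proposition}\label{lifts}
In the situation of Definition \ref{product},
$$-j\langle g,f\rangle_\delta=\{\tilde g\tilde f\mid \tilde f\text{ lifts }f\text{ and }\tilde g\text{ lifts }g\}.$$
Thus $\langle g,f\rangle_\delta$ vanishes if and only if $f$ and $g$ have lifts with zero composite. This condition depends on no choices, and only on the isomorphism class of the diagram $A\to B\to C$ in $H^0(\sA)$.
\end{proposition}

\begin{proof}
The pairs $(\alpha,x)$ and $(\beta,y)$ are cocycles of $\sE$, and
$$(\beta,y)(\alpha,x)=\partial(s,0)-(0,m).$$
So $m$ is a cocycle, and the lifts represented by these pairs have composite $-j[m]$. By \eqref{extension}, all other lifts are obtained by adding cocycles to $x$ and $y$, which makes $[m]$ run through its coset. This proves the formula, whose right hand side does not involve $\alpha,\beta,s,x,y$.

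The kernel of $\pi$ has square zero, since $(0,v)(0,u)=0$. An endomorphism in $\sL$ lifting an identity is therefore invertible, and as $\pi$ is full, so is every lift of an isomorphism. Now let $(a,b,c)$ be an isomorphism from $A\to B\to C$ to another diagram, marked in any way, and choose lifts $\tilde a,\tilde b,\tilde c$. If $\tilde g\tilde f=0$, then $\tilde b\tilde f\tilde a^{-1}$ and $\tilde c\tilde g\tilde b^{-1}$ lift the morphisms of the new diagram and have zero composite. Taking $a,b,c$ to be identities shows that the markings do not matter.
\end{proof}

\section{On Heller's isomorphism}\label{sec:heller}

From now on $\sT$ is a pretriangulated category. We treat $\Sigma$ as an automorphism. For a general autoequivalence, the equalities $X^{n+3}=\Sigma X^n$ below should be read as specified isomorphisms, and nothing else changes.

A cochain complex $X$ over $\sT$ is \emph{acyclic} if $\sT(U,X)$ is exact for every object $U$ of $\sT$. Let $\sA$ be the dg category of acyclic complexes. A morphism $\varphi\colon X\to Y$ of degree $i$ is a family $\varphi^n\colon X^n\to Y^{n+i}$, and $\partial\varphi=d\varphi-(-1)^i\varphi d$. Cocycles of degree $0$ are called \emph{chain maps}, and $\sK=H^0(\sA)$. We apply Section \ref{sec:operation} to the dg endofunctors $F=\Sigma$ and $G=[3]$ of $\sA$. The first acts componentwise, and the second is the cube of the shift, given by
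$$X[1]^n=X^{n+1},\qquad d_{X[1]}^n=-d_X^{n+1},\qquad \varphi[1]^n=(-1)^{|\varphi|}\varphi^{n+1}.$$

A complex $X$ is \emph{periodic} if $X^{n+3}=\Sigma X^n$ and $d^{n+3}=\Sigma d^n$ for all $n$. A homogeneous morphism $\varphi$ between periodic complexes is \emph{periodic} if $\varphi^{n+3}=\Sigma\varphi^n$ for all $n$. Let $\sP$ be the category of periodic acyclic complexes and periodic chain maps modulo \emph{periodic} homotopies.

An \emph{exact triangle} is a periodic complex $X$ such that $X^{-1}\to X^0\to X^1\to\Sigma X^{-1}$ is distinguished. Exact triangles are acyclic. They are closed under $[\pm1]$, by (TR2) and a change of two signs. By a \emph{square} from a complex $X$ to a complex $Y$ we mean morphisms $\varphi^{-1}\colon X^{-1}\to Y^{-1}$ and $\varphi^0\colon X^0\to Y^0$ with $d\varphi^{-1}=\varphi^0d$. The following facts are standard.

\begin{lemma}\label{comparison}
Let $X$ and $Y$ be acyclic complexes.
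\begin{enumerate}
\item Every square from $X$ to $Y$ extends to a chain map.
\item Two chain maps $X\to Y$ which agree in degree $0$ are homotopic.
\item $X$ is isomorphic in $\sK$ to an exact triangle.
\item If $X$ and $Y$ are exact triangles, every cocycle in $\sA(X,Y)$ is cohomologous to a periodic one.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $\sT(X,U)$ is exact for every $U$. Let $u\colon X^n\to U$ satisfy $ud^{n-1}=0$, and take a distinguished triangle $W\xrightarrow{w}X^n\xrightarrow{d^n}X^{n+1}\to\Sigma W$. As $X$ is acyclic, $w$ factors through $d^{n-1}$. Hence $uw=0$, and $u$ factors through $d^n$.

Now (1) and (2) are the comparison theorem for resolutions. The components of the chain map, or of a homotopy which is zero in degrees $0$ and $1$, are constructed one at a time, to the left by exactness of $\sT(U,Y)$ and to the right by exactness of $\sT(X,U)$.

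For (3), complete $d_X^{-1}$ to an exact triangle and apply (1) and (2) to the identity square. For chain maps, (4) follows from (TR3) and (2). A cocycle of degree $i$ is a chain map to the exact triangle $Y[i]$, so the general case follows.
\end{proof}

For a periodic complex $X$, let $e_X\colon\Sigma X\to X[3]$ be the isomorphism of complexes with components $e_X^n=(-1)^n\id$. If $X$ and $Y$ are periodic and $\varphi\colon X\to Y$ is homogeneous, then
\begin{equation}\label{defect}
\bigl(e_Y\circ\Sigma\varphi-\varphi[3]\circ e_X\bigr)^n=(-1)^{n+|\varphi|}\bigl(\Sigma\varphi^n-\varphi^{n+3}\bigr).
\end{equation}
By this formula and Lemma \ref{comparison}(4), the classes $[e_X]$ are natural with respect to all morphisms of $H^*(\sA)$ between exact triangles. By Lemma \ref{comparison}(3), they extend uniquely to all acyclic complexes.

\begin{definition}
\emph{Heller's isomorphism} is the unique graded natural isomorphism $\delta\colon H^*(\Sigma)\Rightarrow H^*([3])$ such that $\delta_X=[e_X]$ for every exact triangle $X$.
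\end{definition}

When idempotents split, Heller's theorem as formulated in \cite[Thm.~3.1]{DM26} singles out the distinguished triangles by the equation $\delta_X=[e_X]$. So our $\delta$ and our exact triangles are those of \cite{DM26}. We always mark an exact triangle $X$ by $e_X$.

\begin{proposition}\label{periodic}
For exact triangles $X$ and $Y$, the map
$$\sP(X,Y)\longrightarrow\sL(X,Y),\qquad[\varphi]\longmapsto[(\varphi,0)],$$
is bijective.
\end{proposition}

\begin{proof}
Here $D(\varphi)$ is given by \eqref{defect}. The kernel of $D$ is thus the complex of periodic morphisms. Moreover, $D$ is surjective: to solve $D(\varphi)=x$, put $\varphi^{-1}=\varphi^0=\varphi^1=0$ and use \eqref{defect} as a recursion in both directions. The kernel of a surjective map of complexes includes quasi-isomorphically into its homotopy fiber, because the quotient is the homotopy fiber of an identity. Now take $H^0$.
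\end{proof}

These bijections preserve composition and the underlying morphisms of $\sK$. Proposition \ref{lifts} therefore gives a description of vanishing in which $\delta$ no longer occurs.

\begin{corollary}\label{dictionary}
Let $A\xrightarrow{f}B\xrightarrow{g}C$ be morphisms of $\sK$ between exact triangles, with $gf=0$. Then $\langle g,f\rangle_\delta$ vanishes if and only if $f$ and $g$ have periodic representatives $\alpha$ and $\beta$ such that $\beta\alpha=0$ in $\sP$.
\end{corollary}

\section{The octahedral axiom}\label{sec:octahedral}

The mapping cone of a chain map $\alpha\colon A\to B$ of acyclic complexes is the acyclic complex $C(\alpha)$ with
$$C(\alpha)^n=A^{n+1}\oplus B^n,\qquad d^n=\begin{pmatrix}-d_A^{n+1}&0\\ \alpha^{n+1}&d_B^n\end{pmatrix}.$$
Let $\iota\colon B\to C(\alpha)$ be the inclusion and $p\colon C(\alpha)\to A[1]$ the projection. If $\alpha$ is periodic, so are $C(\alpha)$, $\iota$ and $p$.

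A chain map out of $C(\alpha)$ is a row $(s\;\;\beta)$, where $\beta$ is a chain map out of $B$ and $\partial s=\beta\alpha$. Hence $\iota$ is a weak cokernel of $\alpha$ in $\sK$: a morphism kills $\alpha$ if and only if it factors through $\iota$. For periodic $\alpha$ the same holds in $\sP$, for the same reason. As usual, $p$ is in turn a weak cokernel of $\iota$ in $\sK$.

\begin{theorem}[{Neeman \cite[Thm.~1.8]{Nee91}, \cite[Prop.~1.4.6]{Nee01}}]\label{neeman}
A pretriangulated category is triangulated if and only if every square between exact triangles extends to a periodic chain map whose mapping cone is an exact triangle.
\end{theorem}

The next lemma lets us prescribe the square of a periodic chain map.

\begin{lemma}\label{window}
Let $\varphi,\psi\colon X\to Y$ be homotopic chain maps between periodic acyclic complexes, with $\psi$ periodic. Then $\psi$ is equal in $\sP$ to a periodic chain map which agrees with $\varphi$ in degrees $-1$ and $0$.
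\end{lemma}

\begin{proof}
Write $\varphi=\psi+\partial\xi$. Let $\xi'$ be the periodic morphism which agrees with $\xi$ in degrees $-1$, $0$ and $1$, and take $\psi+\partial\xi'$.
\end{proof}

\begin{theorem}\label{main}
For a pretriangulated category $\sT$ with Heller's isomorphism $\delta$, the following conditions are equivalent.
\begin{enumerate}
\item $\sT$ is triangulated.
\item Each morphism $k\colon A\to B$ of $\sK$ between exact triangles has a periodic representative $\alpha$ such that $\langle i,k\rangle_\delta$ vanishes, where $i=[\iota]\colon B\to C(\alpha)$.
\item $\langle g,k\rangle_\delta$ vanishes whenever $gk=0$ in $\sK$ and $k$ is a morphism between exact triangles.
\item $\langle g,f\rangle_\delta$ vanishes whenever $gf=0$ in $\sK$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Apply Theorem \ref{neeman} to the square of any representative of $k$. We get a periodic $\alpha$ with exact cone, and $\alpha$ represents $k$ by Lemma \ref{comparison}(2). Since $\iota\alpha=0$ in $\sP$, the product vanishes by Corollary \ref{dictionary}.

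$(2)\Rightarrow(3)$. By Proposition \ref{lifts}, there are lifts with $\tilde\imath\tilde k=0$. If $gk=0$, then $g=hi$ for some $h$. For any lift $\tilde h$ of $h$, the morphism $\tilde h\tilde\imath$ lifts $g$ and kills $\tilde k$.

$(3)\Leftrightarrow(4)$. Vanishing is invariant under isomorphism by Proposition \ref{lifts}, and every object of $\sK$ is isomorphic to an exact triangle.

$(3)\Rightarrow(1)$. Take a square between exact triangles $A$ and $B$. The chain maps $\alpha$ which extend it all have the same class $k$, by Lemma \ref{comparison}, and their cones all have the same differential in degree $-1$. Complete this differential to an exact triangle $T$. For each such $\alpha$, choose a chain map
$$c_\alpha\colon C(\alpha)\longrightarrow T$$
extending the identity square. The class $g\colon B\to T$ of $c_\alpha\iota$ is independent of $\alpha$, because the degree $0$ component of $c_\alpha\iota$ is. Clearly $gk=0$.

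By (3) and Corollary \ref{dictionary}, there are periodic representatives $\alpha$ of $k$ and $\beta$ of $g$ with $\beta\alpha=0$ in $\sP$. By Lemma \ref{window}, we may assume that $\alpha$ extends the given square. We claim that $C(\alpha)$ is an exact triangle.

Since $\beta\alpha=0$ in $\sP$, we have $\beta=h\iota$ in $\sP$ for some periodic $h\colon C(\alpha)\to T$. Then $(c_\alpha-h)\iota=0$ in $\sK$, and so
$$c_\alpha=h+vp\quad\text{in }\sK$$
for some chain map $v\colon A[1]\to T$. Both $A[1]$ and $T$ are exact triangles, so $v$ can be chosen periodic, by Lemma \ref{comparison}(4). Thus $c_\alpha$ is homotopic to a periodic chain map. Lemma \ref{window} now gives a periodic chain map $C(\alpha)\to T$ which is the identity in degrees $-1$ and $0$, hence also in degrees $2$ and $3$. Both complexes are acyclic, so its component in degree $1$ is invertible, by the five lemma and the Yoneda lemma. It is therefore an isomorphism of triangles. This proves the claim, and $\sT$ is triangulated by Theorem \ref{neeman}.
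\end{proof}

\section{The \texorpdfstring{$n$}{n}-angulated case}\label{sec:n}

The same argument gives the $n$-angulated version of the theorem, \cite[Thm.~6.8]{DM26}. Consider a pre-$n$-angulated category with split idempotents, in the sense of \cite{GKO13}. Its axioms (F1)--(F3) take the place of (TR1)--(TR3), its $n$-angles induce long exact sequences by \cite[Prop.~2.5]{GKO13}, and (F4) is by definition the cone condition of Theorem \ref{neeman}.

Replace the period $3$ by $n$ and the degrees $-1,0,1$ by $-1,\dots,n-2$, and put $e_X^\ell=(-1)^{n\ell}\id$. The right hand side of \eqref{defect}, in degree $\ell$, becomes
$$(-1)^{n(\ell+|\varphi|)}\bigl(\Sigma\varphi^\ell-\varphi^{\ell+n}\bigr).$$
Every step is then unchanged, except for the final use of the five lemma. In its place, note that the periodic chain map $C(\alpha)\to T$ extends the identity square, so it is invertible in $\sK$ by Lemma \ref{comparison}. It commutes with $e$, so naturality gives $\delta_{C(\alpha)}=[e_{C(\alpha)}]$. By the $n$-angulated form of Heller's theorem \cite[Prop.~3.4]{GKO13}, a periodic acyclic complex $X$ with $\delta_X=[e_X]$ comes from a distinguished $n$-angle. Hence (F4) holds.

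\end{document}
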